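# Splitting and classification of the fibres of Lichnerowicz-sharp graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Liu and Zhou proved that a simple Lichnerowicz-sharp graph becomes a bundle of twisted hypercubes after certain edges are deleted. We prove that the fibre is a Cartesian product of $m$ twisted hypercubes, where $m$ is the multiplicity of the first eigenvalue, and that the transition maps split in the same way. The splitting of the fibre also holds for multigraphs of curvature 2. For these we prove the converse, which classifies their fibres. Finally, we prove a fibration theorem for all finite reversible Markov chains, and show which of the stronger conclusions fail there.

## 1. Introduction

A *weighted graph* $G$ is a finite set $V$ with a measure $\mu>0$ and rates $q_{xy}\ge0$ satisfying $q_{xx}=0$ and $\mu(x)q_{xy}=\mu(y)q_{yx}$. It is connected unless stated otherwise. It is a *multigraph* if $\mu\equiv1$ and the rates are integers, and *simple* if moreover $q_{xy}\le1$. Put
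$$Lg(x)=\sum_yq_{xy}(g(y)-g(x)),\qquad 2\Gamma(g,h)=L(gh)-gLh-hLg,$$
$$2\Gamma_2(g,h)=L\Gamma(g,h)-\Gamma(g,Lh)-\Gamma(h,Lg).$$
The condition $\mathrm{CD}(K,\infty)$ says that the form $\mathcal B_x=(\Gamma_2-K\Gamma)(x)$ is positive semidefinite for every $x$. It implies $\lambda_1\ge K$. We call $G$ *sharp* if it satisfies $\mathrm{CD}(K,\infty)$ and $\lambda_1=K>0$.

For sharp $G$, let $E=\ker(L+K)$ and $m=\dim E$, and let $\Phi:V\to\mathbb R^m$ be given by a basis of $E$. Following [3,4], an edge is *collapsed* if $\Phi$ agrees at its ends, and *visible* otherwise. The *fibres* are the components of the graph of visible edges. The *base* $G'$ is obtained by contracting the fibres. The graph $\hat G$ is obtained by deleting the collapsed edges inside fibres. We write $Q_n$ for the hypercube.

A *twisted $n$-cube* ($n\ge1$) is a connected rooted simple graph with two properties:

- a vertex at distance $k$ from the root has $k$ neighbours at distance $k-1$ (parents), $n-k$ at distance $k+1$ (children), and no others;
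- two distinct vertices have equally many common parents and common children, and at most one of each.

### Known results

On a weighted manifold, sharpness with multiplicity $m$ splits off $m$ Gaussian lines (Cheng–Zhou [2]). For simple sharp graphs of maximum degree $\Delta$, Liu, Münch and Peyerimhoff [7] showed that $m\ge\Delta$ forces $G=Q_\Delta$.

Ding, Liu and Zhou [3] weakened this hypothesis to $m\ge\Delta-1$. They also showed that $K=2$ for all simple sharp graphs, and that the regular ones are hypercube bundles. If $G$ is $d$-regular and $d/2\le m<d$, they split off a factor $Q_{2m-d+1}$. The strongest general structure theorem is the following.

> **Theorem** ([4, Theorems 1.5 and 1.7]). If $G$ is simple and sharp, its fibres are copies of one twisted cube $H$, and $\hat G$ is an $H$-bundle over $G'$ with a section. If $G'$ is not a point, it satisfies $\mathrm{CD}(2,\infty)$ and $\lambda_1(G')>2$.

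Here *bundle* means that the edges between two adjacent fibres form an isomorphism, called a transition map. A *section* picks one vertex in each fibre so that adjacent fibres get adjacent vertices. Non-hypercube fibres of every degree at least 4 are constructed in [4]. The later paper [5] proves upper volume bounds, with rigidity, under $\mathrm{CD}(K,\infty)$.

### New results

Let $n_1,\dots,n_m\ge1$. A *cubical grading* of a possibly disconnected multigraph is a map $\rho:V\to\mathbb Z^m$ with the following properties.

**(G1)** Along each edge, $\rho$ is constant or changes by some $\pm e_i$. Edges of the second kind, called *$i$-edges*, are simple. Each $x$ has $\rho_i(x)$ neighbours at level $\rho(x)-e_i$ and $n_i-\rho_i(x)$ neighbours at level $\rho(x)+e_i$.

**(G2)** Let $(U_i)_{xy}=1$ if $x\sim y$ and $\rho(y)=\rho(x)+e_i$, and $0$ otherwise. Let $D_i=U_i^{T}$, and let $L_0$ be the Laplacian of the edges on which $\rho$ is constant. Then
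$$[U_i,D_i]=\operatorname{diag}(n_i-2\rho_i),\qquad [L_0,U_i]=0,\qquad [U_i,U_j]=[U_i,D_j]=0\quad(i\ne j).$$

**Theorem 1 (splitting).** *Let $G$ be a sharp simple graph, or more generally a sharp multigraph with $K=2$.*

*(a) $G$ has a cubical grading for which the functions $f_i=n_i/2-\rho_i$ form a basis of $E$.*

*(b) Every fibre is a Cartesian product $H_1\square\cdots\square H_m$, where $H_i$ is a twisted $n_i$-cube and $\rho_i$ is the distance from its root $p_i$. The roots $(p_1,\dots,p_m)$ of the fibres form a section.*

*(c) If $G$ is simple, the $H_i$ are the same for all fibres, and $\hat G$ is a bundle with transition maps in $\prod_i\operatorname{Aut}(H_i,p_i)$.*

Part (a) also constrains the edges that are deleted in [4]: the collapsed edges commute with an action of $\mathfrak{sl}_2^{\,m}$.

**Theorem 2 (converse).** *Any multigraph with a cubical grading can be turned, by adding edges inside level sets of $\rho$, into a sharp multigraph with $K=2$ and $E=\operatorname{span}\{n_i/2-\rho_i\}$. Hence a graph is a fibre of a sharp multigraph with $K=2$ and multiplicity $m$ **if and only if** it is a Cartesian product of $m$ twisted cubes.*

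**Theorem 3 (arbitrary weights).** *Let $G$ be any sharp weighted graph.*

*(a) For fibres $F\ne F'$, the rate $q'_{FF'}=\sum_{y\in F'}q_{xy}$ does not depend on $x\in F$. If it is positive, the Markov kernel $q_{xy}/q'_{FF'}$ from $F$ to $F'$ preserves $\Phi$ and intertwines the Laplacians of the two fibres.*

*(b) With the rates $q'$, the base satisfies $\mathrm{CD}(K,\infty)$. Unless it is a point, $\lambda_1(G')>K$.*

*(c) Every fibre has at least $2^m$ vertices. If one fibre has exactly $2^m$, then $G=Q_m\square G'$, with rate $K/2$ on $Q_m$.*

For the next statement, let $\sigma$ exchange the coordinates $2j-1$ and $2j$ of $Q_{2k}$ for all $j$. Let $R_k$ be $Q_{2k}$ with the extra edges $\{x,\sigma x\}$, $x\ne\sigma x$. Thus $R_1$ is $K_4$ minus an edge.

**Corollary 4.** *Let $G$ be simple and sharp, with minimum degree $\delta$, and put $s=\#\{i:n_i=1\}$. Then $G\cong Q_s\square G_0$ for some graph $G_0$, and*
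$$s\ge 2m-\delta+\delta(G').$$
*The equality $s=2m-\delta$ holds exactly for the products $Q_s\square R_{k_1}\square\cdots\square R_{k_l}$. In particular, $m>\delta/2$ forces a factor $K_2$, and this threshold is optimal.*

This removes the regularity assumption from the splitting result of [3].

Section 7 shows that the product structure, the isomorphism of fibres and the section can each fail for general weights. Theorem 2 uses multiple edges, and we do not determine which twisted cubes are fibres of *simple* sharp graphs.

**Credit.** For simple graphs, (G1) is [4, Theorem 6.1]. We also borrow from [4] the cubic eigenfunction, the double count at the maximum of a generic eigenfunction, the up and down operators, and the Perron–Frobenius matching argument. We reprove everything we need from it, in the generality required here.

## 2. Consequences of sharpness

We use two standard facts. The condition $\mathrm{CD}(K,\infty)$ passes to Cartesian products. It also passes to *quotients*, that is, along surjections $\pi$ with $L(g\circ\pi)=(L'g)\circ\pi$, because these intertwine $\Gamma$ and $\Gamma_2$.

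Let $M_f$ be multiplication by $f$, and put $\Gamma_f=\Gamma(f,\cdot)$. If $Lf=-Kf$, then $[L,M_f]=2\Gamma_f-KM_f$. Hence, without any curvature assumption,
$$4\mathcal B_x(f,\psi)=2\big([L,\Gamma_f]-K\Gamma_f\big)\psi(x)=\big([L,[L,M_f]]-K^2M_f\big)\psi(x).\tag{1}$$

**Lemma 5.** *Let $G$ be sharp and $f,g,h\in E$.*

*(a) $\Gamma(f,g)$ is constant and $[L,[L,M_f]]=K^2M_f$. In terms of matrix entries,*
$$\sum_zL_{xz}L_{zy}\big(f(x)+f(y)-2f(z)\big)=K^2f(x)\mathbf 1_{x=y}.\tag{2}$$

*(b) The following function belongs to $E$:*
$$\tau(f,g,h)(x)=\tfrac12\sum_yq_{xy}(f(x)-f(y))(g(x)-g(y))(h(x)-h(y)).$$

*(c) If $f(y)>f(x)$, then $f$ increases along the first edge of some geodesic from $x$ to $y$. In particular, local maxima of $f$ are global.*

*(d) The set $T$ of maximizers of $f$ contains every geodesic between two of its points. A vertex outside $T$ has at most one neighbour in $T$.*

*Proof.* (a) As in [7], $\mathcal B_x(f,f)=\frac12L\Gamma(f)(x)$ is nonnegative and has mean zero, so it vanishes. Thus $\Gamma(f)$ is constant, and $\mathcal B_x(f,\cdot)=0$ by semidefiniteness. Now polarize and use (1).

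(b) The function $w=gh-\Gamma(g,h)/K$ satisfies $Lw=-2Kw$. Since $[L,\Gamma_f]=K\Gamma_f$, we get $\Gamma_fw\in E$. Finally, $\Gamma_fw=g\Gamma(f,h)+h\Gamma(f,g)-\tau(f,g,h)$.

(c), (d) Give each geodesic $x=x_0,\dots,x_k=y$ the weight $\prod_j q_{x_{j-1}x_j}$. Applying (2) to the pairs $x_{j-1},x_{j+1}$ shows that the weighted mean of $f(x_j)$ is affine in $j$. This gives (c) and the first part of (d). For distinct $x,y\in T$, all terms of (2) are nonnegative, and a common neighbour outside $T$ would give a positive term. ∎

**Lemma 6.** *If some $f\in E$ takes exactly two values, then $G=K_2\square G_1$, with rate $K/2$ on $K_2$, and $f$ is a function of the first factor.*

*Proof.* By Lemma 5(d) for $\pm f$, each vertex $x$ has at most one neighbour $x'$ in the other level set. Since $\Gamma(f)$ is a positive constant, $x'$ exists and $q_{xx'}$ is constant. The equation $Lf=-Kf$ gives $q_{xx'}=K/2$. For $x,y$ in the same level set, (2) for the pair $x,y'$ gives $L_{xy}=L_{x'y'}$. ∎

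## 3. Proof of Theorem 3

(a) Let $W=(q_{xy})_{x\in F,y\in F'}$. Edges between different fibres are collapsed. So if $x\in F$, $y\in F'$ and $\Phi(x)\ne\Phi(y)$, then $x$ and $y$ are nonadjacent and have no common neighbour in a third fibre. A common neighbour $z\in F$ has $\Phi(z)=\Phi(y)$, and one in $F'$ has $\Phi(z)=\Phi(x)$. Thus (2) gives
$$\sum_{z\in F}q_{xz}q_{zy}=\sum_{z\in F'}q_{xz}q_{zy}.$$
Consequently, for any $\theta:\mathbb R^m\to\mathbb R$ with $\theta(0)=0$, the diagonal blocks of the matrix $A_{xy}=q_{xy}\theta(\Phi(y)-\Phi(x))$ satisfy
$$A_FW=WA_{F'}.\tag{3}$$

Take $\theta(v)=|v|^2$. By Lemma 5(a), $A$ has a constant row sum $c$. Then $A_F(W\mathbf 1)=cW\mathbf 1$. Since $A_F$ is irreducible, $W\mathbf 1$ is constant by the maximum principle. This proves the first claim.

Now take $\theta(v)=\mathbf 1_{v\ne0}$. Applying (3) and its counterpart for $F',F$ to $\mathbf 1$ shows that the visible degree $A\mathbf 1$ is harmonic on the bipartite graph between $F$ and $F'$. It is therefore constant along the edges of that graph. Together with (3), this shows that $W$ intertwines the Laplacians.

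(b) By (a), $G'$ is a quotient of $G$. A $K$-eigenfunction of $G'$ lifts to an element of $E$ that is constant along both visible and collapsed edges. It is therefore zero.

(c) By (a), $\Phi(F)=\Phi(V)$ for every fibre $F$. The polytope $\operatorname{conv}\Phi(V)$ has dimension $m$. Take a complete flag of its faces, with preimages $T_0\subsetneq\dots\subsetneq T_m=V$. Each $T_j$ is the set of maximizers of some $g_j\in E$.

Let $x\in T_{j-1}$ and $y\in T_j\setminus T_{j-1}$. Lemma 5(c) for $-g_{j-1}$ and Lemma 5(d) for $g_j$ show that $x$ has a neighbour in $T_j\setminus T_{j-1}$. This edge is visible. Distinct $x$ have distinct such neighbours, by Lemma 5(d). Hence $|F\cap T_j|\ge2|F\cap T_{j-1}|$, and $|F|\ge2^m$.

Suppose $|F|=2^m$, and put $f=g_{m-1}$, $T=T_{m-1}$. Each $x\in F\cap T$ then has exactly one neighbour $x'\notin T$, and these neighbours exhaust $F\setminus T$. We have
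$$q_{xx'}(f(x)-f(x'))=K\max f,\qquad q_{xx'}(f(x)-f(x'))^2=2\Gamma(f).$$
So $f(x')$ is independent of $x$. Thus $f$ takes two values on $F$, and hence on $V$. Lemma 6 gives $G=K_2\square G_1$. The quotient $G_1$ satisfies $\mathrm{CD}(K,\infty)$ with multiplicity $m-1$, and the fibres of $G$ are the products of $K_2$ with those of $G_1$. Induction finishes the proof. ∎

## 4. Proof of Theorem 1

### Step 0. Visible edges are simple

For $x=y$, equation (2) reads
$$2\sum_zq_{xz}^2(f(x)-f(z))=K\sum_zq_{xz}(f(x)-f(z)).$$
Multiplying by $f(x)$ and summing gives
$$\sum_{x,z}q_{xz}(2q_{xz}-K)(f(x)-f(z))^2=0.$$
For simple graphs this yields $K=2$, as in [3]. For multigraphs with $K=2$, it shows that every visible edge is simple.

### Step 1. The first layer below the maximum

Choose $f\in E$ generic, so that $f(x)=f(y)$ only if $\Phi(x)=\Phi(y)$. Put $a=\max f-f$ and $T=\{a=0\}$. For $p\in T$, let $X_p$ be the set of its neighbours outside $T$, and put $d_p=|X_p|$. These sets are disjoint by Lemma 5(d). Let $N$ be their union. For $x\in X_p$ put
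$$k_x=\sum_{y\notin T\cup N}q_{xy},\qquad s_x=1+k_x-d_p.$$

The function $\chi=L\mathbf 1_T$ equals $-d_p$ at $p\in T$, equals $1$ on $N$, and vanishes elsewhere. The matrix $[L,[L,M_a]]$ is diagonal and $a\mathbf 1_T=0$. Applying this matrix to $\mathbf 1_T$ therefore gives $aL\chi=2L(a\chi)$ on $N$. Explicitly,
$$s_xa_x=2\sum_{u\in N}q_{xu}(a_u-a_x).$$
Dividing by $a_x$ and summing, we get
$$\sum_{x\in N}s_x=\sum_{x,u\in N}q_{xu}\frac{(a_u-a_x)^2}{a_xa_u}.\tag{4}$$

Let $\psi$ be $0$ on $T$, $1$ on $N$ and $2$ elsewhere. At $p\in T$ we have $2\Gamma(\psi)=L\psi=d_p$. At $x\in N$ we have $2\Gamma(\psi)=1+k_x$ and $L\psi=k_x-1$. Hence
$$0\le4\mathcal B_p(\psi,\psi)=\sum_{p'\in T}q_{pp'}(d_{p'}-d_p)-\sum_{x\in X_p}s_x.$$
Summing over $p$ gives $\sum_Ns_x\le0$. By (4), *every edge inside $N$ is collapsed*. It follows that every $s_x$ vanishes, that is, $k_x=d_p-1$.

### Step 2. The second layer

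Fix $p\in T$ and write $X=X_p$, $d=d_p$. Let $Y$ be the set of vertices outside $T\cup N$ that have a neighbour in $X$. For $g\in E$ put $b=g(p)-g$. Equation (2), for the pair $p,y$ with $y\in Y$ and for distinct $x,u\in X$, gives
$$\sum_{x\in X}q_{xy}(2b_x-b_y)=0,\tag{5}$$
$$\sum_{y\in Y}q_{xy}q_{uy}(2b_y-b_x-b_u)=b_x+b_u.\tag{6}$$
In deriving (6), the terms with $z\in N$ vanish by Step 1.

Let $c_{xu}=\sum_{y\in Y}q_{xy}q_{uy}$, and take $b=a$. Then (6) shows that $c_{xu}\ne0$, so $c_{xu}\ge1$. It also gives
$$(c_{xu}-1)(a_x+a_u)=2\sum_{y\in Y}q_{xy}q_{uy}(a_x+a_u-a_y).$$
By (5), the right side sums to zero over all ordered pairs $(x,u)$, including $x=u$. Therefore
$$\sum_{x\ne u}(c_{xu}-1)(a_x+a_u)=-2\sum_{x,y}q_{xy}^2(2a_x-a_y)=-2\sum_{x,y}q_{xy}(q_{xy}-1)a_x\le0.$$
The second equality uses (5) and the fact that $q_{xy}>1$ forces $a_x=a_y$. Thus all $c_{xu}=1$, and all edges between $X$ and $Y$ are simple.

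Return to a general $g\in E$. Let $X(y)$ be the set of neighbours of $y$ in $X$. Every pair in $X$ lies in exactly one $X(y)$, and (6) becomes $b_y=b_x+b_u$ for distinct $x,u\in X(y)$. If $|X(y)|\ge3$, then $b$ is constant on $X(y)$ and $b_y=2b_x$. The last equality also holds if $X(y)=\{x\}$, by (5).

Fix $x\in X$ and compare the two lists
$$(b_y-b_x)_{y\in Y,\ y\sim x}\qquad\text{and}\qquad(b_u)_{u\in X\setminus\{x\}}.$$
Both have length $d-1$. The entries coming from sets $X(y)=\{x,u\}$ match, and all other entries of both lists equal $b_x$. So the lists agree up to order. Summing cubes gives
$$\tau(g,g,g)(p)-\tau(g,g,g)(x)=b_x^3.\tag{7}$$

### Step 3. A distinguished basis

Define $\nabla:E\to\mathbb R^X$ by $\nabla g=(g(p)-g(x))_{x\in X}$. It is injective because $\Gamma(g)$ is constant. Polarizing (7) gives
$$\nabla\tau(g_1,g_2,g_3)=\nabla g_1\cdot\nabla g_2\cdot\nabla g_3.$$
So $\nabla E$ is closed under triple products. It contains the positive vector $a|_X$, hence every odd polynomial in that vector, hence $\mathbf 1$. Thus $\nabla E$ is a unital subalgebra of $\mathbb R^X$. It is therefore spanned by the indicators of a partition $X=X_1\sqcup\dots\sqcup X_m$.

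Put $f_i=\nabla^{-1}\mathbf 1_{X_i}$ and $n_i=|X_i|$. Then $\tau(f_i,f_i,f_i)=f_i$, and $\tau(f_i,f_j,f_j)=0$ for $i\ne j$. Pairing the last identity with $f_i$ gives
$$\sum_{x,y}q_{xy}(f_i(x)-f_i(y))^2(f_j(x)-f_j(y))^2=0.$$
So at most one $f_i$ changes along any edge.

### Step 4. Proof of (G1)

Fix $i$. At a vertex $w$, let $\beta$ run over the nonzero differences $f_i(w)-f_i(u)$ with $u\sim w$. Then
$$\sum\beta=\sum\beta^3=2f_i(w),\qquad\sum\beta^2=n_i.\tag{8}$$
The vertex $p$ is a local maximum of $f_i$, so $\max f_i=f_i(p)=n_i/2$.

Call an edge *bad* if $f_i$ changes along it by something other than $0$ or $\pm1$. Suppose bad edges exist, and let $w$ maximize $f_i$ among their endpoints. Every negative $\beta$ at $w$ then equals $-1$. There are two cases.

- No $\beta$ is negative. Then $w$ is a global maximum by Lemma 5(c), and (8) gives $\sum\beta(\beta-1)^2=0$. So every $\beta$ equals $1$.
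- Some $x\sim w$ has $f_i(x)=f_i(w)+1$. No edge at $x$ is bad, so $f_i\ge f_i(w)$ on all neighbours of $x$. A neighbour $u$ of $w$ with $\beta>0$ is therefore at distance 2 from $x$. Equation (2) gives $f_i(x)+f_i(u)\ge2f_i(w)$, that is, $\beta\le1$. Now every term of $\sum\beta(1-\beta^2)=0$ is nonnegative, so every $\beta$ equals $\pm1$.

Both cases contradict the choice of $w$. So there are no bad edges, and (8) gives (G1) with $\rho_i=n_i/2-f_i$.

### Step 5. Proof of (G2)

By (G1),
$$L=L_0+\sum_j(U_j+D_j-n_jI),\qquad[L,M_{f_i}]=D_i-U_i.$$
Lemma 5(a) therefore says
$$[L,D_i-U_i]=2\operatorname{diag}(n_i-2\rho_i).\tag{9}$$
Sort the entries $(x,y)$ of (9) by the value of $\rho(y)-\rho(x)$. The values $0$, $e_i$, $e_i+e_j$ and $e_i-e_j$ give the four relations of (G2). Conversely, these relations and their transposes imply (9). This proves (a).

### Step 6. Leaves are twisted cubes

An *$i$-leaf* is a component of the graph of $i$-edges. If $\rho_i(v)=0$, then $U_i\mathbf 1_v=0$. Induction with (G2) gives
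$$U_iD_i^k\mathbf 1_v=k(n_i-k+1)D_i^{k-1}\mathbf 1_v.$$
Hence $\langle D_i^k\mathbf 1_v,D_i^k\mathbf 1_{v'}\rangle=0$ for $v'\ne v$. So distinct vertices with $\rho_i=0$ have no common descendant along $i$-edges.

Each vertex $x$ thus descends from exactly one such vertex, which we call $r_i(x)$. The map $r_i$ is constant along $i$-edges. So every $i$-leaf has a unique root, and $\rho_i$ is the distance from it.

Since $[U_i,D_i]$ is diagonal, two distinct vertices of a leaf have equally many common parents and common children. If a pair had two common parents, these parents would have two common children, and so two common parents. This cannot continue down to the root. Hence each $i$-leaf is a twisted $n_i$-cube.

### Step 7. The product structure

**Lemma 7.** *Let $C,C'$ be connected regular graphs of equal degree, with roots $v,v'$ and adjacency matrices $A,A'$. Let $W\ne0$ be a $0/1$ matrix with $AW=WA'$. Suppose that whenever $W_{xy}=1$, we have $x=v$ if and only if $y=v'$. Then $W$ is the matrix of a root-preserving isomorphism.*

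*Proof.* The vector $W\mathbf 1$ is harmonic on $C$, hence constant. It is at most 1 at $v$, so it equals $\mathbf 1$. The same holds for $W^T\mathbf 1$. Thus $W$ is a permutation matrix intertwining $A$ and $A'$. ∎

Let $i\ne j$. The matrices $U_i+D_i$ and $U_j+D_j$ commute, and $i$-edges preserve $\rho_j$. By Lemma 7, the $i$-edges between two $j$-leaves, if there are any, form a perfect matching that joins the roots. Consequently, *$r_j$ maps the $i$-neighbours of $x$ bijectively onto the $i$-neighbours of $r_j(x)$.* The map $r_j$ also contracts $j$-edges and preserves $\rho_i$.

Let $\pi_i$ be the composition of the $r_j$, $j\ne i$, in a fixed order. It contracts every $j$-edge with $j\neq i$, is locally bijective on $i$-edges, and preserves $\rho_i$. So it maps a fibre $F$ into a single $i$-leaf $H_i\subset F$, and
$$\pi=(\pi_1,\dots,\pi_m):F\to H_1\square\cdots\square H_m$$
is a covering map of connected graphs.

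If $\pi(x)=(p_1,\dots,p_m)$, then $\rho(x)=0$. So all $r_j$ fix $x$, and $x=\pi_1(x)=p_1$. The covering has one sheet and is therefore an isomorphism.

Edges between different fibres preserve $\rho$. By Theorem 3(a), the roots of adjacent fibres are thus adjacent. This proves (b).

Now let $G$ be simple. The block of $L_0$ between two adjacent fibres is a $0/1$ matrix, and by (G2) it intertwines their adjacency matrices. By Lemma 7 it is an isomorphism. It preserves $\rho$, so it commutes with every $r_j$ and every $\pi_i$. Hence it is a product of root-preserving isomorphisms of the factors. Since $G'$ is connected, (c) follows. ∎

## 5. Proof of Theorem 2

Call a function *radial* if it depends only on $\rho$. Let $P$ average over the level sets of $\rho$. By (G1), the symmetric operator $L$ preserves radial functions, so $PL=LP$. Put
$$L_t=L+t(P-I),$$
where $t$ is a large multiple of the sizes of all level sets. This is the Laplacian obtained by adding $t/|S|$ edges between any two vertices of each level set $S$.

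On radial functions, $L$ acts exactly as it does on $Q_{n_1}\square\cdots\square Q_{n_m}$ graded by the $m$ Hamming weights. The eigenvalues of $-L$ there are $2(k_1+\dots+k_m)$, with $0\le k_i\le n_i$. On the orthogonal complement, $-L_t\ge t$. So for $t>2$ the new multigraph is connected, has $\lambda_1=2$, and has eigenspace spanned by the $f_i=n_i/2-\rho_i$.

It remains to prove $\mathrm{CD}(2,\infty)$ at a fixed vertex $x$ for all large $t$. We use Finsler's lemma, which follows from compactness of the unit sphere: if a quadratic form $\mathcal C$ is positive semidefinite and $\mathcal A$ is positive definite on its kernel, then $\mathcal A+t\mathcal C$ is positive definite for all large $t$.

**Expansion in $t$.** Write $g=\bar g+u$ with $\bar g=Pg$. The $\Gamma$-operator of $P-I$ is
$$\Gamma^P(g)=\Gamma^P(u)=\tfrac12\big(P(u^2)+u^2\big).$$
Since $P$ commutes with $L$ and with multiplication by radial functions, $P\Gamma(\bar g)=\Gamma(\bar g)$ and $P\Gamma(\bar g,u)=0$. Expanding the definition, the form $\Gamma_2-2\Gamma$ of $L_t$ at $x$ equals $\mathcal B+t\mathcal B_1+t^2\mathcal B_2$. Here $\mathcal B$ is the corresponding form of $L$, and, evaluating at $x$,
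$$\mathcal B_1=\tfrac12L\Gamma^P(u)-\Gamma^P(u,Lu)-2\Gamma^P(u)+\tfrac12(P+I)\Gamma(u),\qquad \mathcal B_2=\tfrac34P(u^2)+\tfrac14u^2.$$

Let $S$ be the level set of $x$, and let $S^+$ consist of $S$ and its neighbours. By (G1), $S^+$ is a union of level sets. Both $\mathcal B_1$ and $\mathcal B_2$ depend only on $u|_{S^+}$.

The form $\mathcal B_2$ is nonnegative and vanishes only if $u|_S=0$. In that case $\mathcal B_1\ge\frac12P\Gamma(u)(x)$, which is positive unless $u|_{S^+}=0$. By Finsler's lemma there is $t_0$ such that $\mathcal C=\mathcal B_1+t_0\mathcal B_2$ is positive semidefinite, with kernel
$$Z=\{g:\ g\text{ is radial on }S^+\}.$$

**Claim.** *If $g\in Z$, then $\mathcal B(g,g)\ge0$. If equality holds, then $\mathcal B(g,\cdot)=0$.*

Choose a radial function
$$h=g(x)+\sum_i\phi_i(\rho_i-\rho_i(x))$$
that agrees with $g$ on $S^+$, where $\phi_i(0)=0$ and $\phi_i$ is linear on each of the two half-lines.

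The form $\mathcal B$ depends only on values in the ball $B_2(x)$. The value at a vertex $z$ at distance 2 enters $\mathcal B(g,g)$ only through the term
$$\tfrac14\sum_yq_{xy}q_{yz}\big(g(z)-2g(y)+g(x)\big)^2.$$
If $z\notin S^+$, then $\rho(z)-\rho(x)$ is $\pm2e_i$, or $\pm e_i\pm e_j$ with $i\ne j$. In the second case, (G2) says that the two orders of steps occur equally often among the paths $x,y,z$. In both cases the displayed term is uniquely minimized by $g(z)=h(z)$. Hence $\mathcal B(g,g)\ge\mathcal B(h,h)$, with equality only if $g=h$ on $B_2(x)$.

Since $h$ is radial, $\mathcal B(h,h)$ can be computed on the hypercube. There it equals
$$\tfrac12\sum_{k<l}(\partial_k\partial_lh)^2\ge0,$$
where $\partial_k$ is the difference under flipping bit $k$. If $0<\rho_i(x)<n_i$, one of these squares is $(\phi_i(1)+\phi_i(-1))^2$. Otherwise only one half-line of $\phi_i$ is used. So equality forces $h\in\operatorname{span}\{1,f_1,\dots,f_m\}$. By (9) and (1), $\mathcal B(h,\cdot)=0$. This proves the claim.

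Now apply Finsler's lemma modulo the subspace $\{g\in Z:\mathcal B(g,\cdot)=0\}$. For all large $t$ we obtain
$$\mathcal B+t\mathcal B_1+t^2\mathcal B_2\ \ge\ \mathcal B+t\,\mathcal C\ \ge\ 0.$$
This proves the first statement.

A product of $m$ twisted cubes, graded by the distances from the roots, satisfies (G1) and (G2) with $L_0=0$. Together with Theorem 1(b), this proves the second statement. ∎

## 6. Proof of Corollary 4

The degree of a vertex in a fibre $F$ is $\sum_in_i+\deg_{G'}(F)$ plus its number of collapsed edges inside $F$. The last number is zero at the root. Hence
$$\delta=\sum_in_i+\delta(G')\ge2m-s+\delta(G').$$
If $n_i=1$, then $f_i$ takes two values. Repeated use of Lemma 6 gives $G\cong Q_s\square G_0$.

Suppose $s=2m-\delta$. Then $G'$ is a point and all $n_i\le2$. The only twisted 2-cube is $Q_2$, so the visible graph of $G_0$ is $Q_2^{\square k}$ with $k=m-s$. Let $\sigma_i$ exchange the two middle vertices of the $i$-th factor, and put $\sigma_J=\prod_{i\in J}\sigma_i$.

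The functions on $Q_2$ split into irreducible $\mathfrak{sl}_2$-modules of dimensions 3 (even) and 1 (odd). So the $2^k$ joint eigenspaces of the $\sigma_i$ are pairwise nonisomorphic, absolutely irreducible $\mathfrak{sl}_2^{\,k}$-modules. By (G2) and Schur's lemma, $L_0=\sum_Jc_J\sigma_J$.

At a vertex of level $(1,\dots,1)$, simplicity gives $c_J\in\{0,1\}$ for $J\ne\emptyset$. At a vertex of level $e_i$, it gives $\sum_{J\ni i}c_J\le1$. This sum is not zero, since otherwise the odd function of the $i$-th factor would be an additional 2-eigenfunction. So the nonempty sets $J$ with $c_J=1$ partition $\{1,\dots,k\}$, and $G_0$ is the product of the graphs $R_{|J|}$.

Conversely, $R_k$ is the quotient of $Q_{2k}\square K_2$ under $(x,\varepsilon)\mapsto\sigma^\varepsilon x$, so it satisfies $\mathrm{CD}(2,\infty)$. Its Laplacian is $L_{Q_{2k}}+\sigma-I$. Thus it has multiplicity $k$, minimum degree $2k$, and all $n_i=2$. So the listed products attain equality. Finally, $R_k$ has no two-valued 2-eigenfunction, and hence no factor $K_2$. ∎

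## 7. What fails for general weights

**Fibres need not be isomorphic.** Apply Theorem 2 to the disjoint union of $Q_4$ and the non-hypercube twisted 4-cube of [4]. This shows that Theorem 1(c) needs simplicity.

**Fibres need not split.** Let $n\ge3$, and let $h_1,\dots,h_n$ be the zeros of the $n$-th Hermite polynomial. They satisfy Stieltjes' relations $\sum_{b\ne a}(h_a-h_b)^{-1}=h_a$. Let $\mathcal P_n$ be the weighted graph on $S_n$ with rate $w_{(ab)}=(h_a-h_b)^{-2}$ from $\omega$ to $\omega(ab)$. Its generator is the Polychronakos–Frahm operator [6,8], which also appears in the freezing limit of Dunkl processes [1]. We compute its curvature.

**Proposition 8.** *$\mathcal P_n$ is sharp with $K=1$ and $m=n-1$. It is a single fibre, and it is not a nontrivial Cartesian product.*

*Proof.* By Stieltjes' relations, the functions $f_i(\omega)=h_{\omega^{-1}(i)}$ satisfy $Lf_i=-f_i$. They span a space of dimension $n-1$ and separate the vertices.

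By transitivity it suffices to check the curvature at the identity $e$. If $g_e=0$, then, summing over transpositions,
$$\Gamma_2(g)(e)=\tfrac14\sum_{s,t}w_sw_t\big[(g_{st}-2g_s)^2-(g_s-g_t)^2\big].$$
The terms with $s=t$ give $\sum_sw_s^2g_s^2$. A disjoint pair $\{s,t\}$ gives $\frac12w_sw_t(g_{st}-g_s-g_t)^2\ge0$.

The other terms are grouped by triples $s=(ab)$, $t=(bc)$, $u=(ca)$. Put
$$\alpha=h_a-h_b,\quad\beta=h_b-h_c,\quad\gamma=h_c-h_a,\quad\nu=\alpha^2+\beta^2+\gamma^2.$$
Minimize the six terms of a triple over the values of $g$ at the two 3-cycles. The result is a combination of three squared differences, in which $(g_s-g_t)^2$ has the coefficient
$$w_sw_t\Big(\frac12-\frac{w_sw_t}{w_sw_t+w_tw_u+w_uw_s}\Big)=-\frac1{\nu\alpha\beta}.$$
Since $\alpha+\beta+\gamma=0$, this combination equals
$$\frac1\nu\Big(\frac{g_s}\alpha+\frac{g_t}\beta+\frac{g_u}\gamma\Big)^2+\frac1{2\alpha\beta\gamma}\Big(\frac{g_s^2}\alpha+\frac{g_t^2}\beta+\frac{g_u^2}\gamma\Big).\tag{10}$$
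Drop the first square in (10) and the disjoint pairs. The total coefficient of $\frac12w_sg_s^2$ is then
$$\frac2{(h_a-h_b)^2}+\sum_{c\ne a,b}\frac1{(h_b-h_c)(h_c-h_a)}=\frac1{h_a-h_b}\Big(\sum_{c\ne a}\frac1{h_a-h_c}-\sum_{c\ne b}\frac1{h_b-h_c}\Big)=1.$$
Hence $\Gamma_2\ge\Gamma$.

For $f\in E$ and $g=f-f(e)$ equality holds, so the first square in (10) vanishes. Thus $g_{(ab)}/(h_a-h_b)=\xi_a-\xi_b$ for some $\xi\in\mathbb R^n/\mathbb R\mathbf 1$. Since $\Gamma$ is constant on $E$, these values determine $f$. So $m=n-1$.

In a Cartesian product, two neighbours of a vertex that lie in different factor directions have exactly two common neighbours. Noncommuting transpositions have three. So all edges at $e$ belong to the same factor. ∎

Multiplying the rates of $\mathcal P_3$ by 6 gives the rates $4,4,1$. So the hypothesis $K=2$ cannot be dropped from Theorem 1 for multigraphs.

**A section need not exist.** Take the quotient of $\mathcal P_3\square Q_3$ by the involution $(\omega,v)\mapsto((12)\omega,\bar v)$, where $\bar v$ is the antipode of $v$. It satisfies $\mathrm{CD}(1,\infty)$ and has $E=\mathbb Rf_3$. The edges of $\mathcal P_3$ along which $f_3$ changes form a hexagon. So the fibres are the images of the sets $\mathcal P_3\times\{v\}$, and the base is $K_4$.

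A section would lift to a map $v\mapsto\omega_v$ that is constant along the edges of $Q_3$ and satisfies $\omega_{\bar v}=(12)\omega_v$. No such map exists.
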